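\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\f}{\mathfrak f}
\newcommand{\p}{\mathfrak p}
\newcommand{\kfr}{\mathfrak k}
\newcommand{\Rb}{\overline R}
\newcommand{\eps}{\varepsilon}
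\newcommand{\one}{\mathbf 1}

\title[Big theta lifts for $\mathrm{PGL}_2\times F_4$]{Big theta lifts for the split dual pair
\texorpdfstring{$\mathrm{PGL}_2\times F_4$}{PGL2 x F4}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all big theta lifts, in both directions, for the dual pair
$\mathrm{PGL}_2(\R)\times F_{4(4)}$ in the adjoint split group of type $E_7$.
Savin recently showed that the lifts to $F_{4(4)}$ have a unique irreducible
quotient, except for the lift of $S^4(\C^2)$. We prove that every
infinite-dimensional irreducible representation of $\mathrm{PGL}_2(\R)$ has an
irreducible big lift, and that exactly seven finite-dimensional ones do.
The other lifts have length two, except that of $S^4(\C^2)$, which has length
three. We also decide which small lifts are unitary and show that the algebraic
and smooth correspondences agree. The proof uses a quadratic identity modulo
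the Joseph ideal to show that theta lifting commutes with translation functors.
This reduces the problem to one infinitesimal character, where it becomes a
question about $\mathcal D$-modules on a quadric in five variables.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Pi$ be the spherical minimal Harish--Chandra module of the adjoint split
real group of type $E_7$. We consider its restriction to the dual pair
\[
 H\times F=\mathrm{PGL}_2(\R)\times F_{4(4)} .
\]
Let $\h$ and $\f$ be the complexified Lie algebras. As in \cite{S}, the maximal
compact subgroups are replaced by their double covers $O(2)$ and
$K_F=\mathrm{Sp}(3)\times\mathrm{SU}(2)$, and all modules are trivial on the
kernels of these covers. The big theta lifts of an $(\h,O(2))$-module $\sigma$
and of an $(\f,K_F)$-module $\pi$ are
\[
 \Theta_F(\sigma)=(\Pi\otimes\sigma^\vee)_{(\h,O(2))},\qquad
 \Theta_H(\pi)=(\Pi\otimes\pi^\vee)_{(\f,K_F)} .
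\]
For irreducible $\sigma$ and $\pi$ they have finite length \cite{LS}.
Savin \cite{S} proved that the maximal semisimple quotient $\theta_F(\sigma)$
of $\Theta_F(\sigma)$ is irreducible for all irreducible $\sigma$ but one.
His theorem concerns the top layer of the lift in one direction.
Here we find all the layers, in both directions.

We need two families of induced modules. Let $\eps=+$ or $-$ denote the trivial
or the sign character of $\R^\times$, and let $x\in\C$. Write $I_H^\eps(x)$ for
the normalized principal series of $H$ attached to
$\diag(t,1)\mapsto\eps(t)|t|^{x/2}$. It is reducible exactly when $x$ is an odd
integer. For $m\geq0$ put
\[
 S_m=S^{2m}(\C^2)\otimes{\det}^{-m},\qquad
 S'_m=S_m\otimes\operatorname{sgn}(\det),
\]
and let $D_m$ be the discrete series with extremal weights $\pm(2m+2)$. Then
\begin{equation}\label{eq:H-series}
 0\longrightarrow D_m\longrightarrow I_H^\eps(2m+1)\longrightarrow S\longrightarrow0,
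 \qquad
 S=\begin{cases}S_m&\text{if }\eps=(-1)^m,\\ S'_m&\text{otherwise.}\end{cases}
\end{equation}
The exceptional module in \cite{S} is $S_2$.

Use the standard coordinates for $F_4$, so that $\rho=\frac12(11,5,3,1)$.
Let $V_F(\lambda)$ be the finite-dimensional module of highest weight $\lambda$.
The highest weight line of the $26$-dimensional module $V_F(e_1)$ is stabilized
by a maximal parabolic subgroup $P\subset F$ of Levi type $B_3$, which acts on it
by a character $t:P\to\R^\times$. Let $I_F^\eps(x)$ be the normalized degenerate
principal series induced from $\eps(t)|t|^{x/2}$. Its infinitesimal character is
\[
 \lambda_x=\tfrac12(x,5,3,1).
\]
We write $\Dim$ for Gelfand--Kirillov dimension, so that $\Dim I_F^\eps(x)=15$.
The modules $A_{\mathfrak q}(\lambda)$ are those of \cite[Section~8]{S}, and
$\Pi_6^\pm$ are the two $F$-summands of the minimal representation of split $E_6$.

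\begin{theorem}[Lifts to $F_{4(4)}$]\label{thm:main}
Let $\sigma$ be an irreducible $(\h,O(2))$-module.
\begin{enumerate}
\item If $\sigma=I_H^\eps(x)$, where $x$ is not an odd integer, then
$\Theta_F(\sigma)\simeq I_F^\eps(x)$, and this module is irreducible.
\item If $\sigma=D_m$, then $\Theta_F(\sigma)\simeq A_{\mathfrak q}((m-5)e_1)$,
and this module is irreducible with $\Dim=15$.
\item If $\sigma=S_m$ with $m\leq1$, or $\sigma=S'_m$ with $m\leq4$, then
$\Theta_F(\sigma)$ is irreducible with $\Dim=14$.
\item In all other cases the socle $N(\sigma)$ of $\Theta_F(\sigma)$ is
irreducible with $\Dim=14$, and there is a nonsplit exact sequence
\[
 0\longrightarrow N(\sigma)\longrightarrow\Theta_F(\sigma)
  \longrightarrow\theta_F(\sigma)\longrightarrow0 .
\]
Here $\theta_F(S_2)=\Pi_6^+\oplus\Pi_6^-$; for $m\geq3$ the module
$\theta_F(S_m)$ is irreducible with $\Dim=11$; and for $m\geq5$ we have
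$\theta_F(S'_m)=V_F((m-5)e_1)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Lifts to $\mathrm{PGL}_2(\R)$]\label{thm:reverse}
Let $\pi$ be an irreducible $(\f,K_F)$-module with $\Theta_H(\pi)\neq0$.
Then $\Theta_H(\pi)$ has a unique irreducible quotient $\sigma$.
If $\Theta_F(\sigma)$ is irreducible, then $\Theta_H(\pi)=\sigma$.
Otherwise $\Theta_H(\pi)$ is the principal series \eqref{eq:H-series}
with quotient $\sigma$.
\end{theorem}

Thus Howe duality holds from $F$ to $H$ without exception, and distinct $\sigma$
have no theta quotient in common. The proof of Theorem~\ref{thm:main} also gives
the structure of the degenerate principal series.

\begin{theorem}[Degenerate principal series]\label{thm:dps}
For $\re x\geq0$ we have $\Theta_F(I_H^\eps(-x))\simeq I_F^\eps(x)$.
The module $I_F^\eps(x)$ is reducible exactly when $x$ is an odd integer.
If $x=2m+1>0$, its socle is $A_{\mathfrak q}((m-5)e_1)$, and its quotient by the
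socle is $\Theta_F(S)$, with $S$ as in \eqref{eq:H-series}.
\end{theorem}

Consequently the irreducible $\pi$ with $\Theta_H(\pi)\neq0$ are precisely the
irreducible quotients of the modules $I_F^\eps(x)$, $x\in\C$.

\begin{theorem}[Unitarity and continuity]\label{thm:unitary}
Let $\sigma$ be an irreducible $(\h,O(2))$-module.
\begin{enumerate}
\item An irreducible quotient of $\Theta_F(\sigma)$ is unitarizable if and only
if $\sigma$ is unitarizable, or $\sigma=S_2$, or $\sigma=S'_5$.
\item If $\pi$ is an $(\f,K_F)$-module of finite length, then every invariant
trilinear form on $\Pi\otimes\sigma\otimes\pi$ extends continuously to the
Casselman--Wallach globalizations.
\end{enumerate}
\end{theorem}

Section~\ref{sec:setup} fixes notation and lists the results of \cite{S} that we
use. Section~\ref{sec:types} studies the linear section $R/\p_HR$ of the graded
module $R=\gr\Pi$. This ring is a domain, and it has the same $K_F$-types as
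$I_F^+(x)\oplus I_F^-(x)$.

Section~\ref{sec:translation} contains the main tool. The complement of
$\h\oplus\f$ in $\mathfrak e_7$ is $\h\otimes V_F(e_1)$, and a quadratic identity
for its action on $\Pi$ compares tensoring by $\h$ with tensoring by $V_F(e_1)$.
Section~\ref{sec:principal} uses this to lift principal series and to prove that
theta lifting commutes with translation from $x$ to $x-2$.

Section~\ref{sec:rho} bounds the length of $I_F^\eps(11)$ by localization on
$F_\C/P_\C$. Section~\ref{sec:descent} translates this information to all odd
$x$, including the singular values $1,3,5,7,9$, and proves
Theorems~\ref{thm:main} and~\ref{thm:dps}. The last two sections prove
Theorems~\ref{thm:reverse} and~\ref{thm:unitary}.

The $p$-adic correspondence was determined by Karasiewicz and Savin \cite{KS},
using the work of Choi and Jantzen \cite{CJ} on degenerate principal series.
Theorems~\ref{thm:main}--\ref{thm:dps} are real counterparts of their results,
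and the idea of comparing the big lifts with degenerate principal series comes
from there. The answers differ: over a $p$-adic field all nonzero reverse lifts
are irreducible, whereas here infinitely many are not. The uniqueness assertion
in Theorem~\ref{thm:reverse} is an application of Savin's ping--pong method,
which gives such an assertion for the long-root dual pairs in \cite{S2}.

Frahm and Labriet \cite{FL} decomposed the unitary minimal representation under
$H\times F$ and asked about the quotients of its smooth vectors. For this pair,
Theorem~\ref{thm:unitary}(2) shows that the irreducible quotients are those found
algebraically. The spherical case of Theorem~\ref{thm:unitary}(1) overlaps with
the study of the spherical unitary dual in \cite{BCP}; we give a direct proof.

\section{The Albert algebra, compact types, and duality}\label{sec:setup}

We describe the dual pair in terms of the Albert algebra, realize $I_F^\eps(x)$
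on a cone, and state the results on which the paper depends.

\subsection{The Tits construction}

Let $J$ be the complexified split Albert algebra, with the form
$\langle a,b\rangle=\tr(a\circ b)$, and let $J_0=V_F(e_1)$ be its traceless part.
The complexified Lie algebra of $E_7$ is
\[
 \g=\f\oplus(\h\otimes J),
\]
and $H$ acts through the adjoint action on $\h$. Write $u(a)$ for $u\otimes a$,
so that $u(1)=u$ and $[u(a),v(a)]=[u,v](a^2)$. Let $E\in\h$ be the standard upper
triangular nilpotent element, and let $r=\diag(-1,1)\in O(2)$.

Let $V=\C^6$ and $W=\C^2$ be the standard modules of the two factors of $K_F$, with
symplectic forms $\omega_V$ and $\omega_W$. Put
\[
 T_k=V_{\mathrm{Sp}(3)}(k\varpi_2)\boxtimes\one,\qquad Q=V\boxtimes W .
\]
The Cartan involution $\vartheta$ of $F$ is inner. It acts on $J_0=T_1\oplus Q$ by
$+1$ and $-1$ on the two summands. The noncompact part of $\g$ is
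\begin{equation}\label{eq:p}
 \p=\p_F\oplus\p_H\oplus(\p_H\otimes T_1)\oplus(\kfr_H\otimes Q)
   =\Lambda^4(V\oplus W).
\end{equation}

The annihilator of $\Pi$ is the Joseph ideal. Its graded ideal is the ideal of the
closure of the minimal orbit in $\g^*$, and its infinitesimal character is
$\rho_{E_7}-\varpi_4$ \cite{GS,Jo}. For $\xi$ in that closure define
$v(\xi)\in J$ by $\langle v(\xi),a\rangle=\xi(E(a))$. The elements of $E(J)$ in the
closure of the minimal orbit are those of rank at most one. Contracting $\xi$
by the diagonal torus of $H$ therefore shows that $v(\xi)$ has rank at most one:
\begin{equation}\label{eq:rank-one}
 v(\xi)^2=\tr(v(\xi))\,v(\xi).
\end{equation}

\subsection{Lifts of compact types}

The $O(2)$-types are the trivial character $\tau_0^+$, the determinant $\tau_0^-$,
and the two-dimensional types $\tau_{2k}$ with weights $\pm2k$. Put
\[
 \mathcal A_\tau=\Hom_{O(2)}(\tau,\Pi),\qquad
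 \mathcal M(\kappa)=\Hom_{K_F}(\kappa,\Pi).
\]
Let $v_0\in\Pi$ be the spherical vector. Let $\Omega\in U(\h)$ be the Casimir
element acting by $x^2-1$ on $I_H^\eps(x)$, and let $\Omega_F$ be the Casimir element
of $\f$ acting by $|\lambda|^2-|\rho|^2$. Degrees refer to the filtration of $\Pi$
by the types of $\mathrm{SU}(8)$. We use the following results of \cite{S}.

\begin{enumerate}[label=(S\arabic*),leftmargin=*]
\item $R=\gr\Pi$ is the coordinate ring of the cone over $\mathrm{Gr}(4,V\oplus W)$.
It is free over $\Sym\p_H=\C[z_+,z_-]$, where $z_+=\frac12\omega_V^2$ and
$z_-=\omega_V\wedge\omega_W$ are interchanged by $r$ (Proposition~5.1).
\item The modules $\mathcal A_{\tau_0^+}$, $\mathcal A_{\tau_0^-}$,
$\mathcal A_{\tau_{2k}}$ are generated by $T_0\oplus T_1$, by $Q$, and by
$T_0\oplus\dots\oplus T_k$, respectively. The same holds for their graded modules
over $\Sym\p_F$ (Theorem~4.4 and its proof).
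\item $\mathcal M(T_k)=U(\h)\otimes_{U(\kfr_H)}\Sym^k\tau_2$ and
$\mathcal M(Q)=U(\h)\otimes_{U(\kfr_H)}\tau_0^-$ as filtered modules, with
generators in degrees $k$ and $1$. Hence $T_k$ and $Q$ occur in $\Theta_F(\sigma)$
with multiplicities $\dim\Hom_{O(2)}(\Sym^k\tau_2,\sigma)$ and
$\dim\Hom_{O(2)}(\tau_0^-,\sigma)$ (Lemma~5.3, Theorem~5.5).
\item The centre of $U(\f)$ acts on $\Pi$ through $\C[\Omega]$, according to
$x\mapsto\lambda_x$. In particular $\Omega=4\Omega_F+120$ on $\Pi$
(Section~6.3, and \cite{Li}).
\item Let $\mathcal B=U(\f)v_0$. Then
$(\Omega-24)\mathcal A_{\tau_0^+}\subset\mathcal B$, with equality on the
$T_1$-isotypic parts. Some copy of $T_1$ in $U_{\leq4}(\f)$ does not annihilate
$v_0$ (Lemma~7.3, Proposition~7.4).
\item For irreducible $\sigma\neq S_2$, the module $\theta_F(\sigma)$ is irreducible.
It contains $T_0$, $Q$ or $T_{m+1}$ according as $\sigma\supset\tau_0^+$,
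$\sigma\supset\tau_0^-$ or $\sigma=D_m$. The module
$\theta_F(D_m)=A_{\mathfrak q}((m-5)e_1)$ is unitary.
Finally $\theta_F(S_2)=\Pi_6^+\oplus\Pi_6^-$, where the summands are unitary with
$\Dim=11$. Of the types $T_0,T_1,Q$, the first summand contains only $T_0$ and the
second only $T_1$ (Theorems~1.1, 7.1, 8.1, 9.2).
\item For suitable signs there are nonzero maps
$\Pi\to I_H^\eps(5)\boxtimes\Pi_6^\pm$ and $\Pi\to I_H^\eps(11)\boxtimes\one$.
They come by Frobenius reciprocity from the two summands of the Jacquet quotient
in the proof of Theorem~7.1.
\end{enumerate}

For $\re x\geq0$, the module $I_H^\eps(x)$ is generated by $\tau_0^\eps$, and
comparing weights gives
\begin{equation}\label{eq:universal}
 I_H^\eps(x)=\bigl(U(\h)\otimes_{U(\kfr_H)}\tau_0^\eps\bigr)\big/(\Omega+1-x^2).
\end{equation}

\subsection{The null cone}

Put $\mathcal C=\{v\in J_0: v\neq0,\ v^2=0\}$. This is the orbit of the highest
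weight vector, and $X=\mathcal C/\C^\times=F_\C/P_\C$ has dimension $15$.
The quadratic form $f(v)=\langle v,\vartheta v\rangle$ is positive definite on
$J_0(\R)$. If $q$ is the $Q$-component of $v\in\mathcal C$, then
$f(v)=-2\langle q,q\rangle$.

The module $I_F^\eps(x)$ consists of the $K_F$-finite functions on $\mathcal C(\R)$
of parity $\eps$ and homogeneity $-(x+11)/2$. These are the functions
\begin{equation}\label{eq:cone-model}
 p\,f^{-(x+11)/4-d/2},\qquad p\text{ a form of degree }d,\quad(-1)^d=\eps .
\end{equation}
Let $Y=\{v\in\mathcal C:f(v)=1\}$. The group $K_F$ is transitive on $Y(\R)$. The
stabilizer in $F\cap K_F$ is a maximal compact subgroup of $\mathrm{Spin}(4,3)$,
so it is connected. Since $\mathcal C(\R)$ is Zariski dense in $\mathcal C$, the ring
$\C[Y]$ is the ring of $K_F$-finite functions on $Y(\R)$. Thus $Y$ is a homogeneous
space, with connected stabilizer, for the complexification $K_\C\subset F_\C$ of the
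maximal compact subgroup. As a $K_F$-module, $I_F^\eps(x)$ is the space of functions
of parity $\eps$ in $\C[Y]$.

\subsection{Self-duality}

Every irreducible $(\h,O(2))$-module is self-dual, and so is every irreducible
$(\f,K_F)$-module \cite{Ad}. We use the following familiar consequence.

\begin{lemma}\label{lem:selfdual}
Let $M$ be a self-dual $(\f,K_F)$-module of finite length. Suppose that every
irreducible quotient, or equivalently every irreducible submodule, occurs only once
as a composition factor. Then $M$ is semisimple. In particular, if $\sigma$ is
irreducible, every self-dual quotient of $\Theta_F(\sigma)$ is semisimple.
\end{lemma}

\begin{proof}
By duality, an irreducible submodule $L$ is also a quotient. As $L$ occurs once, the
composite $L\to M\to L$ is nonzero. So every irreducible submodule is a direct
summand, and $M$ is semisimple. By (S3) and (S6), each irreducible quotient of
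$\Theta_F(\sigma)$ contains a type having multiplicity one in $\Theta_F(\sigma)$.
This gives the last assertion.
\end{proof}

\section{The ring \texorpdfstring{$R/\p_HR$}{R/pH R} and the compact types of the big lifts}
\label{sec:types}

It is convenient to work with the covariant functor
\[
 \Phi(\sigma)=(\sigma\otimes\Pi)_{(\h,O(2))}=\Theta_F(\sigma^\vee)
\]
on modules of finite length. For irreducible $\sigma$ it agrees with $\Theta_F$.
Put $\Rb=R/(z_+,z_-)$, and lift $\Rb$ equivariantly to $R$ and then to $\Pi$.
By (S1) and the PBW theorem we obtain a filtered isomorphism
\begin{equation}\label{eq:free}
 \Pi\simeq U(\h)\otimes_{U(\kfr_H)}\Rb
\end{equation}
of $(\h,O(2))\times K_F$-modules. So $\Phi$ is controlled by $\Rb$.

\subsection{Two fibres of \texorpdfstring{$(z_+,z_-)$}{(z+,z-)}}

Consider the open subset of $\Spec R$ corresponding to four-planes that do not
meet $W$. A point of it consists of a nonzero decomposable
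$\alpha\in\Lambda^4V$, spanning a four-plane $L\subset V$, and a linear map
$\phi:L\to W$. In these coordinates
\begin{equation}\label{eq:z}
 z_+=\tfrac12\omega_V^2(\alpha),\qquad
 z_-=(\omega_V\wedge\phi^*\omega_W)(\alpha).
\end{equation}
The complement of this open subset has dimension $14$, and $\dim R=17$.

\begin{lemma}\label{lem:domain}
The ring $\Rb$ is a domain of dimension $15$.
\end{lemma}

\begin{proof}
The ring $R$ is Cohen--Macaulay \cite{Ho} and $z_+,z_-$ is a regular sequence.
Hence all associated primes of $\Rb$ have dimension $15$, and it suffices to prove
integrality on the open subset above. The equation $z_+=0$ says that $L$ is
degenerate, so that $L=\ell^\perp$ for an isotropic two-plane $\ell$. It cuts out
the punctured cone over the isotropic Grassmannian, which is smooth and irreducible.
Over this cone, $z_-$ is a nonzero multiple of $\det(\phi|_\ell)$. This is a
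quadratic form of rank four on each fibre $\Hom(L,W)$, so its zero scheme is integral.
\end{proof}

\begin{lemma}\label{lem:fibre}
The $\eps$-eigenspace of $r$ on $\Rb$ is isomorphic to $I_F^\eps(x)$ as a
$K_F$-module.
\end{lemma}

\begin{proof}
Let $\mathcal Y=\Spec R/(z_+-1,z_--1)$. By freeness, $\Rb\simeq\C[\mathcal Y]$ as a
module for $K_F\times\langle r\rangle$. Dilations and the complexified circle
permute the fibres of $(z_+,z_-)$ over $(\C^\times)^2$ transitively. By generic
smoothness, $\mathcal Y$ is reduced.

By \eqref{eq:z}, at a point of $\mathcal Y$ both $L$ and $\ker\phi$ are
nondegenerate, $\ker\phi$ has dimension two, and $\phi$ is a symplectic isomorphism
on its orthogonal complement in $L$. By Witt's theorem $\mathcal Y$ is therefore the
$K_\C$-orbit of
\[
 \xi=(a_1+w_1)\wedge(b_1+w_2)\wedge a_2\wedge b_2,
\]
where $a_i,b_i$ and $w_1,w_2$ are symplectic bases of $V$ and $W$.

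Now apply the map $\xi\mapsto v(\xi)$ of \eqref{eq:rank-one}. It is
$K_\C$-equivariant, and it carries $r$ to $-1$ because $\mathrm{Ad}(r)E=-E$.
The $\p_H$-component of $E$ is proportional to $z_+-z_-$, so $\tr v(\xi)=0$ and
$v(\xi)^2=0$. By \eqref{eq:p}, the $Q$-component of $v(\xi)$ is a nonzero multiple of
the symplectic contraction of the $\Lambda^3V\otimes W$-component of $\xi$. This
contraction is $a_1\otimes w_2-b_1\otimes w_1$, which is not isotropic. Hence
$f(v(\xi))\neq0$. After rescaling, we have an equivariant map $\mathcal Y\to Y$
between homogeneous spaces of dimension $15$. It is an isomorphism because the
stabilizers in $Y$ are connected.
\end{proof}

\subsection{Exactness and size}

\begin{proposition}\label{prop:types}
The following hold.
\begin{enumerate}
\item The functor $\Phi$ is exact, and
$\Phi(\sigma)\simeq(\sigma\otimes\Rb)^{O(2)}$ as a $K_F$-module.
\item For all $x,x'$, the $K_F$-modules $\Phi(I_H^\eps(x))$ and $I_F^\eps(x')$ are
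isomorphic.
\item Let $\sigma\neq0$ be finite dimensional, with the trivial filtration. Then
$\gr\Phi(\sigma)=(\sigma\otimes\Rb)^{O(2)}$ and $\Dim\Phi(\sigma)=14$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) and the first assertion of (3) follow from \eqref{eq:free}. The
restriction of $I_H^\eps(x)$ to the maximal compact subgroup of $H$ is induced from
the character $\eps$ of $\langle r\rangle$. So (2) follows from
Lemma~\ref{lem:fibre}. The domain $\Rb$ has elements of positive and of negative
circle weight, hence $\Rb^{O(2)}$ has dimension $14$. In (3), the graded module is
nonzero by (S3), and it is finitely generated and torsion free over $\Rb^{O(2)}$.
It is finitely generated over $\Sym\p_F$ by (S2). Thus the filtration is good and
$\Dim\Phi(\sigma)=14$.
\end{proof}

\section{The Joseph ideal and translation}\label{sec:translation}

We compare tensoring by $\h$ on one side of the correspondence with tensoring by
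$J_0$ on the other. Throughout, $a$ runs over an orthonormal basis of $J_0$, and
$u_i,u^i$ are dual bases of $\h$ for the form $\tr(uv)$. Thus
$\sum_iu_iu^i=\Omega/2$.

\subsection{A quadratic identity}

\begin{lemma}\label{lem:quadratic}
For $u,v\in\h$, the following identity holds on $\Pi$:
\[
 \sum_au(a)v(a)=\tfrac13(uv+vu)+\tfrac{13}3[u,v]
                -\bigl(18+\tfrac14\Omega\bigr)\tr(uv).
\]
\end{lemma}

\begin{proof}
Both sides are equivariant maps on $\h\otimes\h$, so we may check the identity on
its components of dimensions $3$, $5$ and $1$.

The element $\sum_aa^2$ is $F$-invariant of trace $26$, so it is $\frac{26}3\cdot1$.
Therefore $\sum_a[u(a),v(a)]=\frac{26}3[u,v]$. This is the three-dimensional
component.

Taking the trace of \eqref{eq:rank-one} gives
$\sum_a\xi(E(a))^2+\frac13\xi(E)^2=\xi(E)^2$. So the symbol of
$\sum_aE(a)^2-\frac23E^2$ lies in the graded Joseph ideal. This element has weight
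$4$ under $\diag(1,-1)\in\h$, and $U_{\leq1}(\g)$ has no such weight. It therefore
lies in the Joseph ideal. This is the five-dimensional component.

Normalize the invariant form of $\g$ so that roots have square length two.
It equals $\tr(uv)\langle a,b\rangle$ on $u(a),v(b)$, and $\f$ has Dynkin index one.
The Casimir element of $\g$ is thus
\[
 \Omega_F+\tfrac16\Omega+\sum_{a,i}u_i(a)u^i(a).
\]
It acts on $\Pi$ by $|\varpi_4|^2-2(\rho_{E_7},\varpi_4)=12-96=-84$. By (S4),
\[
 \sum_{a,i}u_i(a)u^i(a)=-54-\tfrac5{12}\Omega .
\]
The contraction of the right side of the lemma is
$\frac13\Omega-54-\frac34\Omega$, which is the same.
\end{proof}

Define $(\h,O(2))$-maps $\beta_a:\h\otimes\Pi\to\Pi$ and
$\gamma_a:\Pi\to\h\otimes\Pi$ by
\[
 \beta_a(v\otimes\phi)=v(a)\phi,\qquad
 \gamma_a(\phi)=\sum_iu^i\otimes u_i(a)\phi .
\]
They induce $(\f,K_F)$-maps, natural in $\sigma$,
\[
 \Phi(\sigma\otimes\h)\xrightarrow{\ \beta\ }\Phi(\sigma)\otimes J_0
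                      \xrightarrow{\ \gamma\ }\Phi(\sigma\otimes\h),
\]
where $\beta(w)=\sum_a\beta_aw\otimes a$ and $\gamma(w\otimes a)=\gamma_aw$.

\begin{proposition}\label{prop:split}
Suppose that $\Omega$ acts on $\sigma$ by $y^2-1$. Let $\sigma^\flat$ be the
generalized eigenspace of $\Omega$ in $\sigma\otimes\h$ with eigenvalue
$(y-2)^2-1$. If $y\neq-3,-9$, then $\beta$ maps $\Phi(\sigma^\flat)$ isomorphically
onto a direct summand of $\Phi(\sigma)\otimes J_0$.
\end{proposition}

\begin{proof}
Let $A=\sum_j\operatorname{ad}u^j\otimes u_j$, acting on $\h\otimes\Pi$, and let
$\Omega$ act on the second factor. Using
$[u,[u',v]]=2\tr(uu')v-2\tr(uv)u'$, we find
\[
 A(v\otimes\phi)=\sum_iu^i\otimes[v,u_i]\phi,\qquad
 \tfrac12(\Omega-A^2)(v\otimes\phi)=\sum_iu^i\otimes vu_i\phi .
\]
Since $\frac13(uv+vu)+\frac{13}3[u,v]=\frac23vu-\frac{14}3[v,u]$,
Lemma~\ref{lem:quadratic} gives
\begin{equation}\label{eq:Gamma}
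 12\sum_a\gamma_a\beta_a=\Omega-4A^2-56A-216 .
\end{equation}
The diagonal Casimir operator on $\h\otimes\Pi$ is $\Omega+4A+8$.

Pass to the coinvariants of $\sigma\otimes\h\otimes\Pi$. There the Casimir operator
of $\h\otimes\Pi$ equals that of $\sigma$, and the Casimir operator of $\Pi$ equals
that of $\sigma\otimes\h$. So $\Omega$ and $A$ preserve the summand
$\Phi(\sigma^\flat)$, on which their generalized eigenvalues are $(y-2)^2-1$ and
$y-3$. By \eqref{eq:Gamma}, $\gamma\beta$ preserves this summand and has the single
generalized eigenvalue
\[
 -\tfrac14(y+3)(y+9).
\]
It is therefore invertible there.
\end{proof}

The two excluded values give $|y-2|=5$ and $11$. These are the parameters of
$\Pi_6^\pm$ and of the trivial representation.

\subsection{Translation functors}

Assume that $\re y\geq2$ or $y=1$. For $\sigma$ as in
Proposition~\ref{prop:split}, write $\psi\sigma=\sigma^\flat$. For an
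$(\f,K_F)$-module $M$ with generalized infinitesimal character $\lambda_y$, let
$\psi M$ be the summand of $M\otimes J_0$ with generalized infinitesimal character
$\lambda_{y-2}$. These are the translation functors of Jantzen and Zuckerman; see
\cite[Chapter~VII]{KV}. They are exact, commute with duality, and do not increase
$\Dim$. Since $\psi^kM$ is a summand of $M\otimes J_0^{\otimes k}$ and $J_0$ is
self-dual,
\begin{equation}\label{eq:small-quotient}
 \begin{gathered}
 \text{if $\psi^kM$ has a nonzero quotient with $\Dim\leq d$,}\\
 \text{then so does $M$.}
 \end{gathered}
\end{equation}
For $m\geq1$ the functor $\psi$ sends $D_m,S_m,S'_m$ to
$D_{m-1},S_{m-1},S'_{m-1}$. It kills $S_0$ and $S'_0$.

\begin{lemma}\label{lem:psi-induced}
If $\re y\geq2$, then $\psi I_F^\eps(y)=I_F^{-\eps}(y-2)$. The module
$\psi I_F^\eps(1)$ has a two-step filtration with factors $I_F^\eps(1)$ and
$I_F^{-\eps}(-1)$. The same statements hold with $H$ in place of $F$, and
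$\psi I_H^\eps(-y)=I_H^{-\eps}(2-y)$ for $\re y\geq2$.
\end{lemma}

\begin{proof}
As a $P$-module, $J_0$ has composition factors of dimensions $1,8,7,1,8,1$. So
$I_F^\eps(y)\otimes J_0$ is filtered by $I_F^{-\eps}(y\pm2)$, by $I_F^\eps(y)$, and by
three induced modules with infinitesimal characters $\frac12(y\pm1,6,4,2)$ and
$\frac12(y,7,3,1)$. The values of $4|\lambda|^2$ are
\[
 (y\pm2)^2+35,\qquad y^2+35,\qquad(y\pm1)^2+56,\qquad y^2+59 .
\]
The value $(y-2)^2+35$ coincides with one of the other five only for
$y=0,1,-3,-9,-5$. At $y=1$ it coincides only with $y^2+35$. For $H$, the factors of
$I_H^\eps(y)\otimes\h$ are $I_H^{-\eps}(y\pm2)$ and $I_H^\eps(y)$, and the same
comparison applies.
\end{proof}

\begin{lemma}\label{lem:no-kernel}
If $m\geq2$ and $M$ is a nonzero submodule of $\Phi(S_m)$, then $\psi M\neq0$.
\end{lemma}

\begin{proof}
Compose $\gamma$ with the projection $S_m\otimes\h\to S_{m-1}$. We get an $\f$-map
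$\Phi(S_m)\otimes J_0\to\Phi(S_{m-1})$, whose target has infinitesimal character
$\lambda_{2m-1}$. It suffices to show that its components $\gamma_a$ have no common
kernel, and we check this on the graded modules of Proposition~\ref{prop:types}(3).

Realize $S_m$ as the binary forms of degree $2m$ in variables $s_1,s_2$ that are
eigenvectors of $\kfr_H$. The projection is given by the second derivatives. By
\eqref{eq:p}, the symbol of $\gamma_a$ on $S_m\otimes\Rb$ is
\[
 c\,\partial_1\partial_2\quad(0\neq a\in Q),\qquad
 c_1\partial_1^2+c_2\partial_2^2\quad(0\neq a\in T_1),
\]
where $c,c_1,c_2$ are nonzero elements of degree one in $\Rb$. Since $\Rb$ is a
domain, a form killed by the first operator is $\phi_1s_1^{2m}+\phi_2s_2^{2m}$.
If it is also killed by the second, then
$c_1\phi_1s_1^{2m-2}+c_2\phi_2s_2^{2m-2}=0$. As $m\geq2$, this forces
$\phi_1=\phi_2=0$.
\end{proof}

\section{Lifts of principal series}\label{sec:principal}

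We start from Kostant's theorem on spherical principal series \cite{Ko}. For a split
group it says that the normalized spherical principal series with parameter
$\lambda$ is generated by its spherical vector provided
$\langle\lambda,\alpha^\vee\rangle\notin\{-1,-3,-5,\dots\}$ for every positive
root $\alpha$.

\begin{theorem}\label{thm:ps}
If $\re x\geq0$, then $\Phi(I_H^\eps(x))\simeq I_F^\eps(x)$. This module is
irreducible if $x$ is not an odd integer.
\end{theorem}

\begin{proof}
\emph{The spherical case with $x$ not odd.}
The module $I_F^+(x)$ is a quotient of the spherical principal series with parameter
$\lambda_x$. The pairings $\langle\lambda_x,\alpha^\vee\rangle$ are positive for the
positive roots of the Levi factor. For the other positive roots they are $x$ and
$(x\pm j)/2$, with $j\in\{1,3,5,7,9\}$. Hence $I_F^+(x)$ is generated by its
spherical vector if $x$ is not an odd integer, and also if $x\geq9$. In the first
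case the same is true of the dual $I_F^+(-x)$, so $I_F^+(x)$ is irreducible.

An irreducible spherical module of a split group is determined by its infinitesimal
character. By (S4) and (S6), $I_F^+(x)$ is then a quotient of $\Phi(I_H^+(x))$.
The two are equal by Proposition~\ref{prop:types}(2).

\emph{The spherical case with $x\geq9$.}
Suppose that $u\in U(\f)$ annihilates $v_0$. By the first case, it annihilates the
spherical vector of $I_F^+(x)$ for generic $x$. The action is polynomial in $x$, so
this holds for all $x$. We obtain a map $\mathcal B\to I_F^+(x)$, which is surjective
for $x\geq9$. By (S4) it kills $(\Omega+1-x^2)\mathcal B$. Since $x^2\neq25$,
(S5) and \eqref{eq:universal} give
\[
 \mathcal B/(\Omega+1-x^2)\mathcal B
 =\mathcal A_{\tau_0^+}/(\Omega+1-x^2)\mathcal A_{\tau_0^+}=\Phi(I_H^+(x)).
\]
Again Proposition~\ref{prop:types}(2) shows that the surjection is an isomorphism.

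\emph{The remaining cases.}
Suppose that the isomorphism holds for $I_H^{-\eps}(x+2)$. By
Proposition~\ref{prop:split}, (S4) and Lemma~\ref{lem:psi-induced},
$\Phi(I_H^\eps(x))$ embeds in $\psi I_F^{-\eps}(x+2)=I_F^\eps(x)$. The two modules have
the same $K_F$-types, so the isomorphism holds for $I_H^\eps(x)$. Every pair $(\eps,x)$
is reached in this way from one of the spherical cases. If $x$ is not odd,
$I_F^-(x)=\psi I_F^+(x+2)$ is self-dual. It is then irreducible by
Lemma~\ref{lem:selfdual} and (S6).
\end{proof}

\begin{corollary}[Lifting commutes with translation]\label{cor:commute}
Let $\re y\geq2$ or $y=1$. If $\Omega$ acts on $\sigma$ by $y^2-1$, then
$\beta:\Phi(\psi\sigma)\to\psi\Phi(\sigma)$ is an isomorphism.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:split}, $\beta$ is an injective natural transformation of
exact functors. For $\sigma=I_H^\eps(y)$ its source and target have the same
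$K_F$-types, by Theorem~\ref{thm:ps}, Lemma~\ref{lem:psi-induced} and
Proposition~\ref{prop:types}(2). Multiplicities are finite and additive, so $\beta$ is
bijective for every constituent of $I_H^\pm(y)$. These are all the irreducible
modules with this Casimir eigenvalue, and the general case follows by exactness.
\end{proof}

\section{The degenerate principal series at infinitesimal character
\texorpdfstring{$\rho$}{rho}}\label{sec:rho}

We now consider $x=11$. We determine the composition factors of $I_F^\pm(11)$, up to
the multiplicity of a single module, from the local equation of the divisor $f=0$
in $X$.

\subsection{A normal form for the divisor}

Let $Z\subset X$ be the locus where the $Q$-component vanishes. It consists of the
decomposable lines in $T_1=\Lambda^2_0V$. So it is the Grassmannian of isotropic
two-planes in $V$, a closed $K_\C$-orbit.

\begin{lemma}\label{lem:chart}
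There is an open subset $X_0\simeq\C^{15}$ of $X$ whose $K_\C$-translates cover
$X\setminus Z$, and a section of $\mathcal C\to X$ over $X_0$ on which $f$ is a
nondegenerate quadratic form in five of the coordinates.
\end{lemma}

\begin{proof}
Use a Cartan subalgebra of $\kfr_F$, with the coordinates of \cite[Section~8]{S}.
The compact roots are $\pm2\epsilon_i$, $\pm\epsilon_i\pm\epsilon_j$, $\pm2\delta$.
The noncompact roots are $\pm\epsilon_i\pm\delta$ and
$\pm\epsilon_1\pm\epsilon_2\pm\epsilon_3\pm\delta$. Let $v_1\in Q$ have weight
$\mu=\epsilon_1+\delta$, a short root. Let $\mathfrak n=\mathfrak n_1\oplus\mathfrak n_2$,
where $\mathfrak n_j$ is spanned by the root spaces with $(\alpha,\mu)=-j/2$. The big
cell $X_0=\exp(\mathfrak n)[v_1]$ is the set where the $v_1$-coordinate is nonzero.
Since $Q$ is irreducible, its translates cover $X\setminus Z$.

For the derived Levi group $\mathrm{Spin}_7$, the spaces $\mathfrak n_1$ and
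$\mathfrak n_2$ are the spin and vector modules. Let $g_1,g_2$ be their invariant
quadratic forms. Give $\mathfrak n_j$ degree $j$. The function
$\langle\exp(n_1+n_2)v_1,v_1\rangle$ is invariant of degree four, and the vector module
does not occur in $\Sym^2\mathfrak n_1$. Therefore
\[
 \langle\exp(n_1+n_2)v_1,v_1\rangle=c_1g_1(n_1)^2+c_2g_2(n_2).
\]
Here $c_2\neq0$, because the square of the root vector for $-\mu$ maps $v_1$ to a
nonzero vector of weight $-\mu$.

The involution $\vartheta$ preserves $\mathfrak n$. So $(k,n)\mapsto k\exp(n)$ is an
isomorphism of varieties
$\exp(\mathfrak n\cap\kfr_F)\times(\mathfrak n\cap\p_F)\to\exp\mathfrak n$. Since
$\vartheta v_1=-v_1$,
\[
 f(k\exp(n)v_1)=-\langle\exp(2n)v_1,v_1\rangle .
\]
The form $g_1$ pairs roots with sum $-\mu$. As $\mu$ is noncompact, one root of each
pair is compact and the other is not. Hence $g_1$ vanishes on
$\mathfrak n_1\cap\p_F$. The form $g_2$ pairs roots with sum $-2\mu$, so it is
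nondegenerate on $\mathfrak n_2\cap\p_F$. This space has dimension five: its roots are
$-\mu$ and $-\epsilon_1\pm\epsilon_2\pm\epsilon_3-\delta$.
\end{proof}

\subsection{Composition factors}

\begin{lemma}\label{lem:quadric}
Let $g=\sum_{i=1}^5t_i^2$. Each of the modules $\C[t][g^{-1}]$ and
$\C[t][g^{-1}]g^{1/2}$ over the Weyl algebra has length two. Their four composition
factors are pairwise nonisomorphic.
\end{lemma}

\begin{proof}
This is classical; we recall the calculation. The module is the sum of the spaces
$\mathcal H_kg^s$, where $\mathcal H_k$ is the space of harmonic forms of degree $k$
and $s$ runs over $\Z$ or $\frac12+\Z$. They are inequivalent irreducible modules for
$\mathfrak{so}_5$ together with the Euler operator, so any submodule is a sum of some
of them. For $h\in\mathcal H_k$ there are $h_i\in\mathcal H_{k+1}$, not all zero if
$h\neq0$, such that
\begin{align*}
 t_i\,hg^s&=h_ig^s+\tfrac1{2k+3}(\partial_ih)g^{s+1},\\
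 \partial_i(hg^s)&=2s\,h_ig^{s-1}+\tfrac{2k+2s+3}{2k+3}(\partial_ih)g^s .
\end{align*}
Thus there is exactly one nonzero proper submodule. It is given by $s\geq0$ in the
first case and by $s+k\geq-\frac32$ in the second. The two submodules have full
support and different monodromy around $g=0$. The two quotients are supported on the
quadric and at the origin, respectively.
\end{proof}

\begin{proposition}\label{prop:rho}
There are five pairwise inequivalent irreducible modules
$\pi_1^\pm,\pi_2^\pm,\pi_Z$ and integers $n_\pm\geq0$ such that, in the
Grothendieck group,
\[
 [I_F^\eps(11)]=[\pi_1^\eps]+[\pi_2^\eps]+n_\eps[\pi_Z].
\]
\end{proposition}

\begin{proof}
By self-duality of the irreducible modules we may consider $I_F^\eps(-11)$ instead.
By \eqref{eq:cone-model}, this is the module of global sections of the holonomic
$K_\C$-equivariant $\mathcal D_X$-module $\mathcal F^\eps$ whose local sections are the
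functions $pf^{-d/2}$ of homogeneity zero, with $(-1)^d=\eps$ and arbitrary poles along
$f=0$. Taking global sections is an equivalence from $\mathcal D_X$-modules to
$\Gamma(X,\mathcal D_X)$-modules, and $U(\f)\to\Gamma(X,\mathcal D_X)$ is surjective
\cite{BB,BoB}. So it suffices to find the composition factors of $\mathcal F^\eps$.

They are equivariant, because $K_\C$ is connected. By Lemma~\ref{lem:chart}, a factor
not supported on $Z$ has nonzero, hence simple, restriction to $X_0$. On $X_0$, the
sheaves $\mathcal F^\pm$ are the modules of Lemma~\ref{lem:quadric}, tensored with the
functions of the other ten coordinates. So each $\mathcal F^\eps$ has exactly two
factors not supported on $Z$, and the four factors are distinct. Finally $Z$ is a
flag variety of $K_\C$. By Kashiwara's equivalence it supports exactly one simple
equivariant $\mathcal D_X$-module.
\end{proof}

\section{Translation to the odd parameters}\label{sec:descent}

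Theorem~\ref{thm:ps} proves part~(1) of Theorem~\ref{thm:main}. For the other parts we
apply $\Phi$ to \eqref{eq:H-series} and obtain
\begin{equation}\label{eq:F-series}
 0\longrightarrow\Theta_F(D_m)\longrightarrow I_F^\eps(2m+1)
  \longrightarrow\Theta_F(S)\longrightarrow0 .
\end{equation}
By Corollary~\ref{cor:commute}, $\psi$ carries the terms for $m$ to the terms for
$m-1$. If $m\geq6$, then $\lambda_{2m+1}$ and $\lambda_{2m-1}$ are both regular and
dominant, and they differ by the highest weight of $J_0$. In this range $\psi$ is an
equivalence of categories \cite[Chapter~VII]{KV}. It preserves $\Dim$, and it matches
the finite-dimensional modules. We therefore need only consider $m\leq5$.

\subsection{Discrete series}

The module $\Theta_F(D_5)$ embeds in both $I_F^+(11)$ and $I_F^-(11)$. By
Proposition~\ref{prop:rho}, all its composition factors are $\pi_Z$. It contains $T_6$
with multiplicity one, by (S3), so $\Theta_F(D_5)=\pi_Z$.

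For $m<5$, the module $\Theta_F(D_m)=\psi^{5-m}\pi_Z$ is self-dual. It is irreducible by
Lemma~\ref{lem:selfdual} and (S6), which also identifies it. It has $\Dim=15$, by
\eqref{eq:F-series} and Proposition~\ref{prop:types}(3). This proves part~(2).

\subsection{Finite-dimensional modules with \texorpdfstring{$m=5$}{m=5}}

The module $\psi^5\pi_Z=\Theta_F(D_0)$ contains $T_1$. By (S3), neither
$\Theta_F(S_0)$ nor $\Theta_F(S'_0)$ contains $T_1$. By exactness of $\psi$, it follows
that $\pi_Z$ is not a composition factor of $\Theta_F(S_5)$ or $\Theta_F(S'_5)$. These two
lifts therefore have length two. Each has a unique irreducible quotient, so there are
nonsplit sequences
\begin{align*}
 0&\longrightarrow N_5\longrightarrow\Theta_F(S_5)\longrightarrow L_5\longrightarrow0,\\
 0&\longrightarrow N'_5\longrightarrow\Theta_F(S'_5)\longrightarrow L'_5\longrightarrow0
\end{align*}
with irreducible outer terms.

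The module $S'_5$ contains $\tau_0^+$. Hence $L'_5$ is spherical with infinitesimal
character $\rho$, that is, $L'_5=\one$. The module $\psi^3\Theta_F(S_5)=\Theta_F(S_2)$ has the
quotient $\Pi_6^+$. By \eqref{eq:small-quotient}, $\Theta_F(S_5)$ has a nonzero quotient
with $\Dim\leq11$, which must be $L_5$. Proposition~\ref{prop:types}(3) now gives
$\Dim N_5=\Dim N'_5=14$.

\subsection{The modules \texorpdfstring{$S'_m$}{S'm} with \texorpdfstring{$m<5$}{m<5}}

We have $\psi\one=0$, since $J_0$ has regular infinitesimal character and $\lambda_9$ is
singular. Hence $\Theta_F(S'_m)=\psi^{5-m}N'_5$ for $m\leq4$. This module is self-dual,
so it is irreducible by Lemma~\ref{lem:selfdual} and (S6).

\subsection{The modules \texorpdfstring{$S_m$}{Sm} with \texorpdfstring{$m<5$}{m<5}}

Put $N_m=\psi^{5-m}N_5$ and $L_m=\psi^{5-m}L_5$. These modules are self-dual, we have
$\Dim L_m\leq11$, and
\[
 0\longrightarrow N_m\longrightarrow\Theta_F(S_m)\longrightarrow L_m\longrightarrow0 .
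\]
In particular $\Dim N_m=14$. By Lemma~\ref{lem:selfdual}, $L_m$ is semisimple.

\emph{The quotients for $2\leq m\leq4$.}
By \eqref{eq:small-quotient} and the irreducibility of $N_5$, the module $N_2$ has no
nonzero quotient with $\Dim\leq11$. So both $\Pi_6^\pm$ are quotients of $L_2$, and
$L_2=\Pi_6^+\oplus\Pi_6^-$ by (S6). It follows that $L_3,L_4,L_5$ are nonzero with
$\Dim=11$. By (S6), $L_m=\theta_F(S_m)$ is irreducible for $m=3,4$.

\emph{The cases $m=0,1$.}
The weight $\lambda_1$ is conjugate to $\frac12(5,3,1,1)$. This is half the neutral
element of the orbit $F_4(a_2)$ in the dual Lie algebra. By Barbasch and Vogan
\cite[Appendix]{BV}, the maximal ideal with this infinitesimal character has as
associated variety the closure of the dual orbit $A_1+\widetilde A_1$, of dimension
$28$. The dimension $\Dim$ of an irreducible Harish--Chandra module is half the
dimension of the variety of its annihilator \cite{Vo}. Thus every nonzero module with
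infinitesimal character $\lambda_1$ has $\Dim\geq14$, and $L_0=0$.

Apply Proposition~\ref{prop:split} with $\sigma=S_0$ and $y=-1$, so that
$\sigma^\flat=S_1$. It shows that $\Theta_F(S_1)$ is a summand of
$\Theta_F(S_0)\otimes J_0$. If $L_1$ were nonzero, there would be a nonzero map
$\Theta_F(S_0)\to L_1\otimes J_0$, whose image would have $\Dim\leq11$. This has just
been excluded, so $L_1=0$. Hence $\Theta_F(S_0)$ and $\Theta_F(S_1)$ are self-dual, and
therefore irreducible.

\emph{The submodules for $2\leq m\leq4$.}
Let $M$ be a nonzero submodule of $\Theta_F(S_m)$. By Lemma~\ref{lem:no-kernel},
$\psi^{m-1}M$ is nonzero, so it is all of the irreducible module $\Theta_F(S_1)$. By
exactness, any two nonzero submodules meet. Thus $\Theta_F(S_m)$ has an irreducible
socle. The functor $\psi^{m-1}$ kills the quotient by the socle but not the socle, so
the socle occurs only once as a composition factor. Now Lemma~\ref{lem:selfdual}
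applies to $N_m$ and shows that $N_m$ is this socle.

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Proof of Theorem~\ref{thm:dps}}

In view of Theorem~\ref{thm:ps}, \eqref{eq:F-series} and the duality
$I_F^\eps(x)^\vee=I_F^\eps(-x)$, it remains to show that $\Theta_F(D_m)$ is the socle of
$I_F^\eps(2m+1)$.

Let $m=0$. The module $I_F^\eps(1)$ has length two. By \eqref{eq:universal}, (S2) and
(S5), it is generated by $T_0$ or by $Q$. Neither type occurs in $\Theta_F(D_0)$, so
\eqref{eq:F-series} does not split, as required.

For $m\geq1$, multiplication by linear forms on $\mathcal C(\R)$ is a map
$I_F^\eps(2m+1)\otimes J_0\to I_F^{-\eps}(2m-1)$, and no nonzero function is killed by all
linear forms. So $\psi^mM\neq0$ for every nonzero submodule $M$ of $I_F^\eps(2m+1)$.
By the case $m=0$, the module $\psi^mM$ contains $\psi^m\Theta_F(D_m)$. By exactness,
$M$ meets the irreducible module $\Theta_F(D_m)$, and hence contains it. \qed

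\section{Reverse lifts to \texorpdfstring{$\mathrm{PGL}_2(\R)$}{PGL2(R)}}\label{sec:reverse}

We prove Theorem~\ref{thm:reverse}. The compact types give an upper bound for
$\Theta_H(\pi)$, and translation decides when the bound is attained. We use the
adjunctions
\begin{equation}\label{eq:adjunction}
 \begin{aligned}
 \Hom(\Theta_H(\pi),\sigma)&=\Hom(\Phi(\sigma^\vee),\pi),\\
 \Hom_{O(2)}(\Theta_H(\pi),\tau)&=\Hom(\mathcal A_\tau,\pi).
 \end{aligned}
\end{equation}
Let $\sigma$ be an irreducible quotient of $\Theta_H(\pi)$, with parameter $x$ chosen so
that $\re x\geq0$. Then $\pi$ is a quotient of $\Theta_F(\sigma)$. By (S4), $\Omega$ acts on
$\Theta_H(\pi)$ by the scalar $x^2-1$. Moreover $\Theta_H(\pi)$ is a quotient of
$\mathcal M(\kappa)$ for each $K_F$-type $\kappa$ of $\pi$.

\subsection{The upper bound}

Suppose that $\sigma=D_m$. By (S3), $\pi$ contains $T_{m+1}$ once, and contains none of
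$Q,T_0,\dots,T_m$. By (S2), $\Hom(\mathcal A_{\tau_0^-},\pi)=0$. Also
$\Hom(\mathcal A_{\tau_0^+},\pi)=0$; this follows from (S2) if $m\geq1$ and from (S5) if
$m=0$. So $\Theta_H(\pi)$ has no finite-dimensional composition factor. By (S2) again,
it contains $\tau_{2m+2}$ at most once. Hence $\Theta_H(\pi)=D_m$.

Suppose next that $\sigma$ contains $\tau_0^\eps$. We claim that
\begin{equation}\label{eq:upper}
 \Theta_H(\pi)\text{ is a quotient of }I_H^\eps(x).
\end{equation}
If $\pi\neq\Pi_6^-$, then $\pi$ contains $T_0$ or $Q$, according to $\eps$, and the claim
follows from (S3) and \eqref{eq:universal}. If $\pi=\Pi_6^-$, then $\Theta_H(\pi)$ is a
quotient of $\mathcal M(T_1)/(\Omega-24)$. This module is $I_H^+(5)\oplus I_H^-(5)$.
Indeed, $\tau_2$ generates both summands, which have different irreducible quotients,
and the weight multiplicities agree. Since $\Pi_6^-$ does not contain $Q$, its lift does
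not contain $\tau_0^-$. The summand $I_H^-(5)$ therefore maps to zero, and
\eqref{eq:upper} follows.

This proves uniqueness of $\sigma$, and proves the theorem when $\sigma$ is infinite
dimensional.

\subsection{Finite-dimensional quotients}

Let $\sigma$ be finite dimensional and $x=2m+1$. By \eqref{eq:upper}, $\Theta_H(\pi)$ is
$\sigma$ or $I_H^\eps(x)$. The latter module has no finite-dimensional submodule. So
\eqref{eq:adjunction} gives
\begin{equation}\label{eq:criterion}
 \Theta_H(\pi)=I_H^\eps(x)\quad\Longleftrightarrow\quad
 \pi\text{ is a quotient of }\Phi(I_H^\eps(-x)).
\end{equation}

\emph{Suppose that $\Theta_F(\sigma)$ is reducible.}
If $\sigma=S_2$ or $S'_5$, then (S7) shows that $\Theta_H(\pi)$ is infinite dimensional.
So both sides of \eqref{eq:criterion} hold, and $\Phi(I_H^\eps(-x))$ has a nonzero quotient
with $\Dim\leq11$. By Corollary~\ref{cor:commute} and \eqref{eq:small-quotient}, this last
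property passes to all $S_m$ with $m>2$ and all $S'_m$ with $m>5$. In those cases
Theorem~\ref{thm:main} shows that $\pi$ is the only composition factor of
$\Phi(I_H^\eps(-x))$ with $\Dim\leq11$. Hence it is a quotient.

\emph{Suppose that $\Theta_F(\sigma)=\pi$.}
Assume that $\pi$ is a quotient of $\Phi(I_H^\eps(-x))$. Applying $\psi^m$, we find that
$\pi_0=\Phi(\sigma_0)$ is a quotient of $\Phi(I_H^\eta(-1))$ for some sign $\eta$, where
$\sigma_0$ is $S_0$ or $S'_0$. Multiplication by binary quadratic forms maps
$I_H^{-\eta}(1)\otimes\h$ onto $I_H^\eta(-1)$. By Corollary~\ref{cor:commute} with $y=1$,
the module $\pi_0$ is thus a quotient of $\psi I_F^{-\eta}(1)$. We get a nonzero map
$I_F^{-\eta}(1)\to\pi_0\otimes J_0$. Since $\lambda_{-1}$ is conjugate to $\lambda_1$, its
image lies in $\psi\pi_0$. But $\psi\pi_0=\Phi(\psi\sigma_0)=0$. This contradiction shows
that $\Theta_H(\pi)=\sigma$, and completes the proof of Theorem~\ref{thm:reverse}. \qed

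\section{Unitarity and smooth vectors}\label{sec:unitary}

The two parts of Theorem~\ref{thm:unitary} are proved separately. The first uses a
polynomial measuring the invariant form on the type $T_1$. The second uses a Mellin
transform for large $x$, followed by translation.

\subsection{The unitary lifts}

For imaginary $x$, the module $I_F^\eps(x)$ is unitarily induced. For $0\leq x<1$ it is
irreducible and Hermitian, so it is unitary by continuity. The composition factors at
the endpoint $x=1$ are then unitary as well \cite{Mi}. Together with (S6) and
$\theta_F(S'_5)=\one$, this proves sufficiency in Theorem~\ref{thm:unitary}(1).

For necessity, let $\pi$ be a unitary irreducible quotient of $\Theta_F(\sigma)$, where
$\sigma$ is not unitary and $\sigma\neq S_2$. The eigenvalue of $\Omega_F$ is real.
So $\sigma$ is the irreducible quotient of $I_H^\eps(x)$ for a real $x>1$. Put
$\mathcal A=\mathcal A_{\tau_0^\eps}$, and make the following choices:
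\[
\begin{array}{c|c|c|c}
 \eps&\kappa&d&\text{orthonormal basis }X_i\text{ of}\\ \hline
 +&T_0&4&\text{the copy of $T_1$ in $U_{\leq4}(\f)$ from (S5)}\\
 -&Q&1&\p_F
\end{array}
\]
Then $\pi$ is a quotient of $\mathcal A$ containing $\kappa$. By (S3), the
$\kappa$-isotypic part of $\mathcal A$ is $\C[\Omega]\otimes\kappa$, and $\Omega$ raises
the filtration degree there by exactly two. Let $\mathrm{pr}$ be the projection onto the
$T_1$-isotypic part, and consider
\[
 \Xi=\sum_iX_i^*\circ\mathrm{pr}\circ X_i .
\]
This operator commutes with $K_F$ and with all module homomorphisms, and it is
nonnegative on unitary modules. It raises the degree by at most $2d$. Hence it acts on
$\C[\Omega]\otimes\kappa$ as $p(\Omega+1)$, where $p$ is a polynomial of degree at most
$d$. Unitarity of $\pi$ requires $p(x^2)\geq0$.

The polynomial $p$ is nonzero, because $\Pi$ is unitary and some
$\mathrm{pr}\circ X_i$ is nonzero on $\kappa$. For $\eps=+$ this is (S5). For $\eps=-$,
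(S3) shows that $T_1$ occurs in degree two of $\gr\mathcal A$, and (S2) shows that this
graded piece is $\p_F\cdot Q$.

The lift of the character $S_0$ or $S'_0$ containing $\tau_0^\eps$ contains $\kappa$ but
not $T_1$. Thus $p(1)=0$. If $\eps=+$, the trivial representation gives $p(121)=0$ in
the same way. Also, by (S5), $X_iv_0=(\Omega-24)t_i$ with $t_i\in\mathcal A$ of type
$T_1$, so that
\[
 \Xi v_0=(\Omega-24)\sum_iX_i^*t_i .
\]
The sum lies in $\C[\Omega]v_0$. Its image in $\Pi_6^+$ is zero, since $\Pi_6^+$ does not
contain $T_1$, whereas the image of $v_0$ is nonzero. So the sum is again divisible by
$\Omega-24$. We have found $d$ zeros of $p$, counted with multiplicity. Therefore
\[
 p(x^2)=\begin{cases}
 c\,(1-x^2)(25-x^2)^2(121-x^2)&\text{if }\eps=+,\\
 c\,(1-x^2)&\text{if }\eps=-,
 \end{cases}
\]
with $c\neq0$. Unitarity of $I_F^\eps(0)$ gives $c>0$.

It follows that $\eps=+$, and that $x=5$ or $x\geq11$. The value $x=5$ corresponds to
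$S_2$, which was excluded. The Casimir operator is nonpositive on a spherical vector of
a unitary module, and $\Omega_F=(x^2-121)/4$ on $\pi$. Hence $x=11$ and $\sigma=S'_5$.
\qed

\subsection{Automatic continuity}

Write $M^\infty$ for the Casselman--Wallach globalization of a Harish--Chandra module
$M$. It is an exact functor, and $M^\infty$ has moderate growth \cite[Chapter~11]{Wa}.
Call a module $\sigma$ of finite length \emph{continuous} if the tautological form on
$\Pi\otimes\sigma\otimes\Phi(\sigma)^\vee$ extends continuously to the globalizations.
Every invariant form on $\Pi\otimes\sigma\otimes\pi$ is pulled back from the tautological
one by a map $\pi\to\Phi(\sigma)^\vee$. So we must prove that every irreducible $\sigma$
is continuous.

Continuity passes to submodules and quotients, by exactness of $\Phi$ and of
globalization. It also passes from $\sigma$ to $\psi\sigma$. Indeed, the transpose of
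$\beta$ maps $\Phi(\sigma)^\vee\otimes J_0$ onto $\Phi(\psi\sigma)^\vee$, with a section,
by Proposition~\ref{prop:split}. The pullback of the tautological form along this map is
obtained from the form for $\sigma$ by applying the operators $u(a)$, which are
continuous on $\Pi^\infty$. It therefore suffices to treat $I_H^\eps(x)$ for large
$\re x$.

We use the realization of the minimal representation in $L^2(\mathcal C_1)$, where
$\mathcal C_1\supset\mathcal C(\R)$ is the cone of rank-one elements of $J(\R)$; see
\cite{DS} and \cite[Section~1.2]{FL}. The element $\exp E(b)$ acts by multiplication by
$e^{-i\langle v,b\rangle}$. The structure group of $J(\R)$ is transitive on
$\mathcal C_1$ and acts geometrically. In particular $F$ acts by translation, and
$\diag(t,1)$ acts by $\phi(v)\mapsto|t|^6\phi(tv)$.

By the Sobolev lemma, smooth vectors are smooth functions and point evaluations are
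continuous. By moderate growth, $\phi(tv)$ is bounded by a fixed power of $|t|^{-1}$ as
$t\to0$. Since the $E(b)$ act by linear functions, $\phi(tv)$ decreases rapidly as
$t\to\infty$. Both estimates are uniform for $v\in Y(\R)$ and are controlled by
continuous seminorms of $\phi$. For large $\re x$, the integral
\[
 (\mathsf M\phi)(v)=\int_{\R^\times}\phi(tv)\,\eps(t)\,|t|^{(x+11)/2}\,d^\times t,
 \qquad v\in\mathcal C(\R),
\]
thus defines a continuous $F$-map $\Pi^\infty\to I_F^\eps(x)^\infty$. Integrating the
action of $\exp E(J(\R))$ against Schwartz functions shows that $\Pi^\infty$ is stable
under multiplication by $C_c^\infty(J(\R))$. Localizing near a point of $\mathcal C(\R)$,
we see that $\mathsf M\neq0$.

The map $\mathsf M$ is invariant under $\exp(\R E)$, because $\tr v=0$ on $\mathcal C$. It
transforms under $\diag(t,1)$ by $\eps(t)|t|^{(1-x)/2}$. Frobenius reciprocity now gives
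a nonzero continuous invariant form on the globalizations of
$\Pi\otimes I_H^\eps(x)\otimes I_F^\eps(x)^\vee$. By Theorem~\ref{thm:ps}, the space of all
invariant forms on this tensor product is $\operatorname{End}I_F^\eps(x)$. By
Theorems~\ref{thm:main} and~\ref{thm:dps}, $I_F^\eps(x)$ has an irreducible socle that
occurs only once as a composition factor, so this space is $\C$. The continuous form is
therefore a nonzero multiple of the tautological one. This proves
Theorem~\ref{thm:unitary}(2). \qed

\begin{thebibliography}{BCP}

\bibitem[Ad]{Ad} J.~Adams, \emph{The real Chevalley involution},
Compos. Math. \textbf{150} (2014), 2127--2142.

\bibitem[BCP]{BCP} D.~Barbasch, D.~Ciubotaru and A.~Pantano,
\emph{Unitarizable minimal principal series of reductive groups}, arXiv:0804.1937.

\bibitem[BV]{BV} D.~Barbasch and D.~Vogan,
\emph{Unipotent representations of complex semisimple groups},
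Ann. of Math. \textbf{121} (1985), 41--110.

\bibitem[BB]{BB} A.~Beilinson and J.~Bernstein,
\emph{Localisation de $\mathfrak g$-modules},
C. R. Acad. Sci. Paris \textbf{292} (1981), 15--18.

\bibitem[BoB]{BoB} W.~Borho and J.-L.~Brylinski,
\emph{Differential operators on homogeneous spaces I},
Invent. Math. \textbf{69} (1982), 437--476.

\bibitem[CJ]{CJ} S.~Choi and C.~Jantzen,
\emph{Degenerate principal series for the exceptional $p$-adic groups of type $F_4$},
J. Lie Theory \textbf{20} (2010), 785--806.

\bibitem[DS]{DS} A.~Dvorsky and S.~Sahi,
\emph{Explicit Hilbert spaces for certain unipotent representations II},
Invent. Math. \textbf{138} (1999), 203--224.

\bibitem[FL]{FL} J.~Frahm and Q.~Labriet,
\emph{Exceptional theta correspondences via Plancherel formulas for rank one
symmetric spaces}, arXiv:2603.11401.

\bibitem[GS]{GS} W.~T.~Gan and G.~Savin,
\emph{On minimal representations definitions and properties},
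Represent. Theory \textbf{9} (2005), 46--93.

\bibitem[Ho]{Ho} M.~Hochster,
\emph{Grassmannians and their Schubert subvarieties are arithmetically
Cohen--Macaulay}, J. Algebra \textbf{25} (1973), 40--57.

\bibitem[Jo]{Jo} A.~Joseph,
\emph{The minimal orbit in a simple Lie algebra and its associated maximal ideal},
Ann. Sci. \'Ecole Norm. Sup. \textbf{9} (1976), 1--29.

\bibitem[KS]{KS} E.~Karasiewicz and G.~Savin,
\emph{The dual pair $\mathrm{Aut}(C)\times F_4$ ($p$-adic case)}, arXiv:2312.02853.

\bibitem[KV]{KV} A.~Knapp and D.~Vogan,
\emph{Cohomological induction and unitary representations},
Princeton University Press, 1995.

\bibitem[Ko]{Ko} B.~Kostant,
\emph{On the existence and irreducibility of certain series of representations},
Bull. Amer. Math. Soc. \textbf{75} (1969), 627--642.

\bibitem[Li]{Li} J.-S.~Li,
\emph{The correspondences of infinitesimal characters for reductive dual pairs in
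simple Lie groups}, Duke Math. J. \textbf{97} (1999), 347--377.

\bibitem[LS]{LS} H.~Y.~Loke and G.~Savin,
\emph{A finiteness result for split exceptional dual pairs}, arXiv:2610.38222.

\bibitem[Mi]{Mi} D.~Mili\v{c}i\'c, \emph{On $C^*$-algebras with bounded trace},
Glasnik Mat. \textbf{8} (1973), 7--22.

\bibitem[Sa1]{S} G.~Savin,
\emph{The split exceptional theta correspondence for $\mathrm{PGL}_2\times F_4$},
arXiv:2611.36739.

\bibitem[Sa2]{S2} G.~Savin,
\emph{Long-root $\mathrm{SL}_2$ dual pairs in split exceptional groups: Joint compact
types and theta correspondence}, arXiv:2611.08716.

\bibitem[Vo]{Vo} D.~Vogan,
\emph{Gelfand--Kirillov dimension for Harish-Chandra modules},
Invent. Math. \textbf{48} (1978), 75--98.

\bibitem[Wa]{Wa} N.~Wallach, \emph{Real reductive groups II}, Academic Press, 1992.

\end{thebibliography}

\end{document}
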